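# Memory and rejuvenation in Ising spin glasses and diluted ferromagnets with a few slow spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove memory and rejuvenation for the Edwards–Anderson model and the site-diluted Ising ferromagnet, in every dimension $D\ge2$ and at every pair of temperatures, when an arbitrarily small fraction of the spins has broadly distributed Arrhenius flip times. The Hamiltonians are unchanged, and nothing is assumed about their equilibrium states. After a time $t_2$ at $T_2$, a time $t_2^{T_2/T_1}$ at $T_1$ restores the two-time and replica correlations of the whole system, even in the presence of temperature chaos. The amplitude of rejuvenation is bounded above and below in terms of equilibrium overlaps. With chaos it remains finite for arbitrarily small temperature steps. In the ferromagnet it is positive for large steps and vanishes for small ones. The dynamics without slow spins is not covered.

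## I. Introduction

A spin glass that has aged for a time $t_w$ at $T_1$ starts to relax anew when it is cooled to $T_2$. This is *rejuvenation*. When brought back to $T_1$ after a time $t_2$, it resumes its earlier evolution. This is *memory* [1]. Both effects are quantified by effective times [2,3]. There is rejuvenation if the effective age after the shift is negligible compared with $t_w$. There is memory if the cold step counts for a negligible fraction of $t_2$.

Two explanations compete. One invokes temperature chaos, the decorrelation of equilibrium states at different temperatures [4], and attributes memory to ghost domains that survive the cold step [5]. The other relies on the separation of time and length scales [6]. Simplified models support each of them [7,8].

Jiménez, Martín-Mayor and Pérez-Gaviro [9] observed both effects in simulations of the binary Edwards–Anderson (EA) model in $D=3$ and $4$. They found nearly the same behavior in the site-diluted ferromagnet, and concluded that chaos need not be invoked. The much longer simulations of the Janus Collaboration [10,11], reviewed in Ref. [12], instead tie rejuvenation to chaos. We know of no published proof of either effect for these Hamiltonians. Even the existence of a spin-glass phase in the EA model is open [13].

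In this work we keep both Hamiltonians and change only the attempt rates: a fraction $\varepsilon>0$ of the spins, as small as we wish, must overcome a random barrier in order to flip. Such barriers are standard in models of magnetic nanoparticles [14]. We prove memory in the thermodynamic limit, including nested cycles (Sec. III B). We then prove rejuvenation and determine how its size depends on chaos (Sec. III C). In this dynamics the conclusions of Refs. [9] and [10] both hold, in different regimes.

The idea that slow objects store the orientation of the surrounding order is due to Miyashita and Vincent, who called them memory spots [15]; see also Ref. [5]. That sparse revealed spins determine the state of a system is known in statistical inference [16]. Using the free energy to control the dynamics goes back to Holley [17]. Our contribution is a dynamical theorem built on one observation: a configuration close to equilibrium contains almost no information about *which* spins are frozen. The frozen spins are therefore a fair sample of the system, and whatever holds for them holds for all the spins.

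## II. Models and dynamics

We consider Ising spins on a periodic hypercubic lattice with $N=L^D$ sites, where $D\ge2$ and $L$ is a power of two. The Hamiltonian is

$$H=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y,\qquad |J_{xy}|\le1. \tag{1}$$

In the EA model the couplings are independent, identically distributed and not identically zero, for instance $\pm1$. In the diluted ferromagnet $J_{xy}=n_xn_y$, where $n_x=1$ independently with probability $p$ and $n_x=0$ otherwise. A vacant site carries a free spin. We write $J$ for this disorder and $\mu_T$ for the Gibbs measure.

Site $x$ receives heat-bath updates at rate $e^{-B_x/T}$. The barriers $B_x\ge0$ are independent, identically distributed and independent of $J$. Put $\rho(b)=\Pr(B_x>b)$. Our main example is

$$\rho(b)=\varepsilon(1+b)^{-\alpha}\quad(b\ge0),\qquad 0<\alpha<\frac1{D-1}. \tag{2}$$

A fraction $1-\varepsilon$ of the spins then has the usual rate one. The initial configuration is uniformly random. Replicas share $J$ and $B$ and are otherwise independent.

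Let $\overline{f_x}=N^{-1}\sum_x\mathbb E f_x$, where $\mathbb E$ averages over all randomness. As in Ref. [9], we study

$$C(t',t)=\overline{\sigma_x(t')\sigma_x(t)},\qquad C_4(r,t)=\overline{q_x(t)q_{x+r}(t)}, \tag{3}$$

with $q_x=\sigma^{(1)}_x\sigma^{(2)}_x$. We measure the progress of aging by

$$\Delta(t)=N^{-1}\,\mathbb E\,\mathrm{KL}(\nu_t\|\mu_T). \tag{4}$$

Here $\nu_t$ is the law of the spins given $(J,B)$, $T$ is the current temperature, and KL is relative entropy. Thus $T\Delta$ is the excess free energy per spin.

We collect some elementary estimates. Under $\mu=\mu_T$, each value of a spin has conditional probability at least $e^{-\kappa}$, where $\kappa=\ln(1+e^{4D/T})$. For a set of sites $A$, let $\mathrm{KL}_A(\nu)$ be the relative entropy between the marginals of $\nu$ and $\mu$ on $A$. Let

$$\mathcal R_A(\nu)=\mathrm{KL}(\nu\|\mu)-\mathrm{KL}_A(\nu)$$

be the conditional relative entropy of the remaining spins. The chain rule gives

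$$0\le \mathrm{KL}_{A'}(\nu)-\mathrm{KL}_A(\nu)\le\kappa|A'\setminus A|\qquad(A\subset A'). \tag{5}$$

If $\nu$ and $\nu'$ can be coupled so that each spin in $A$ differs with probability at most $\theta\le1/2$, then

$$|\mathrm{KL}_A(\nu)-\mathrm{KL}_A(\nu')|\le N[\kappa\theta+h(\theta)], \tag{6}$$

where $h$ is the binary entropy. Indeed, one flip changes $\ln\mu_A$ by at most $\kappa$, and the pattern of disagreements has entropy at most $Nh(\theta)$.

We use Pinsker's inequality, $|\nu(f)-\mu(f)|^2\le2\,\mathrm{KL}(\nu\|\mu)$ for $|f|\le1$, and the entropy inequality, $\nu(f)\le\mathrm{KL}(\nu\|\mu)+\ln\mu(e^f)$. Mutual information obeys

$$I(B;X|Y)\le\mathbb E\,\mathrm{KL}\big(\mathrm{law}(X|B,Y)\,\|\,Q_Y\big) \tag{7}$$

for any law $Q_Y$ that depends only on $Y$.

For $\ell$ a power of two, the *walls* $W=W_\ell$ are the sites having a coordinate divisible by $\ell$. We have $|W|\le DN/\ell$ and $W_{2\ell}\subset W_\ell$. The walls separate $N/\ell^D$ cubes, which are independent under $\mu$ once $\sigma_W$ is fixed.

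## III. Results

Constants $K,c>0$ may change from line to line. They never depend on $L$ or on the times. All estimates hold for sufficiently large $L$.

### A. Frozen and mobile spins

A stay of duration $t\ge1$ at temperature $T$ has *depth* $b=T\ln t$. Fix a margin $w\ge1$ and call

$$F=\{x:B_x>b+w\}$$

its *frozen set*. A site of $F$ is updated during the stay with probability at most $e^{-w/T}$. Define

$$\eta(b)=w^{-1/(D-1)}+\Pr(|B_x-b|\le w).$$

The first lemma says that the other spins reach equilibrium given the frozen ones.

**Lemma 1.** *For any initial law, which may depend on $J$, $B$ and the earlier history, the law at the end of the stay satisfies*

$$\mathbb E\,\mathcal R_F(\nu_t)\le K N\eta(b),\qquad K=K(D,T). \tag{8}$$

*Proof.* Since $\mathcal R_F\le\kappa N$, we may assume that $w$ is large. Let $F^-=\{x:B_x>b-w\}$.

Consider rate-one heat-bath dynamics on any subset of a cube of side $\ell$, with all other spins fixed. The canonical-path bound [18], which does not involve the signs of the couplings, gives a relaxation time at most $\ell^D\exp(\kappa+4D\ell^{D-1}/T)$. The inverse logarithmic Sobolev constant is at most the relaxation time multiplied by $2+\ln(1/\mu_{\min})\le2+\kappa\ell^D$ [19]. Logarithmic Sobolev inequalities pass to products with the same constant. Hence, with $f_s=d\nu_s/d\mu$,

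$$\mathcal R_{F^-\cup W}(\nu_s)\le e^{K\ell^{D-1}}\mathcal E_s,\qquad \mathcal E_s=\sum_{x\notin F^-}\mu\big(\mathrm{Var}_x\sqrt{f_s}\big), \tag{9}$$

where $\mathrm{Var}_x$ is the variance over $\sigma_x$ given the other spins.

Sites outside $F^-$ have rates at least $e^{w/T}/t$, so

$$-\frac{d}{ds}\mathrm{KL}(\nu_s\|\mu)\ge\frac{4e^{w/T}}{t}\,\mathcal E_s .$$

The total decrease is at most $\kappa N$. There is therefore an $s\le t$ with $\mathcal E_s\le\kappa Ne^{-w/T}$. Choose the largest $\ell$ for which the exponent in (9) is at most $w/2T$. By (5),

$$\mathcal R_F(\nu_s)\le\kappa\big(|F^-\setminus F|+DN/\ell+Ne^{-w/2T}\big).$$

Between $s$ and $t$ the full relative entropy decreases, while $\mathrm{KL}_F$ changes by at most the bound (6) with $\theta=e^{-w/T}$. Averaging over $B$ proves (8). ∎

The second lemma makes the notion of a fair sample precise.

**Lemma 2.** *Let $\mathcal G$ be information conditional on which the barriers are independent. Let $A$ be a set of $n$ sites. Suppose that each event $\mathcal A_x=\{A+x\subset F\}$ has conditional probability at least $\gamma>0$. Let $f_x$ be a function of $(\mathcal G,X)$ and $f'_x$ a function of $(\mathcal G,X')$, both bounded by one in absolute value. If $\Pr(f_x\ne f'_x\,|\,\mathcal A_x,\mathcal G)\le\theta$ for every $x$, then*

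$$\big|\overline{f_x}-\overline{f'_x}\big|\le n\sqrt{\frac{2I(B;X|\mathcal G)}{\gamma N}}+n\sqrt{\frac{2I(B;X'|\mathcal G)}{\gamma N}}+2\theta . \tag{10}$$

*Proof.* A translate of $A$ meets at most $n(n-1)$ others. The translates can thus be split into at most $n^2$ families of disjoint sets. Mutual information is superadditive over independent variables, so

$$\sum_xI(B_{A+x};X|\mathcal G)\le n^2I(B;X|\mathcal G). \tag{11}$$

For each value of $\mathcal G$, Pinsker's inequality gives

$$I(B_{A+x};X)\ge\Pr(\mathcal A_x)\,\mathrm{KL}\big(\mathrm{law}(X|\mathcal A_x)\,\|\,\mathrm{law}(X)\big)\ge\frac\gamma2\big(\mathbb E[f_x|\mathcal A_x]-\mathbb Ef_x\big)^2 .$$

By (11) and the Cauchy–Schwarz inequality, conditioning each $f_x$ on $\mathcal A_x$ changes $\overline{f_x}$ by at most the first term of (10). The same argument applies to $f'_x$. The two conditioned averages differ by at most $2\theta$. ∎

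### B. Memory

We consider a general protocol in three parts.

1. The *preparation* consists of $k$ isothermal stays of depths $b_1,\dots,b_k$, the last one at $T_1$. Let $X_0$ be the initial configuration and $X_j$ the configuration after stay $j$.
2. The *excursion* is any temperature history of duration $t_2\ge0$ that never exceeds $T_2$.
3. The *recovery* is a stay at $T_1$ of duration $t_3\ge\max(1,t_2^{T_2/T_1})$. It has depth $b=T_1\ln t_3$ and ends in the configuration $X_k'$.

Let $b_*=\min_jb_j$. We assume that

$$g=\rho(b+w)-\rho(b_*+w)>0 .$$

This is the fraction of spins that are mobile throughout the preparation, up to the margin $w$, but frozen afterwards. Let $\eta$ be the largest of $\eta(b),\eta(b_1),\dots,\eta(b_k)$.

An *$n$-site observable* is a family of functions $|\Phi_x|\le1$ of a fixed number of replicas. It may depend arbitrarily on $J$ and $X_0,\dots,X_{k-1}$. It depends on the last configuration and on the barriers only through the sites of $A+x$, where $|A|=n$.

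**Theorem 1 (memory).** *For any barrier distribution and any $n$-site observable,*

$$\Big|\overline{\Phi_x(X_k')}-\overline{\Phi_x(X_k)}\Big|\le K\sqrt{\eta/g^{\,n}},\qquad |\Delta_{\rm after}-\Delta_{\rm before}|\le K\eta . \tag{12}$$

*Here "before" is the end of the preparation and "after" is the end of the recovery. The constant depends only on $D$, $k$, $n$, the number of replicas, the preparation temperatures and $T_2$. In particular, it does not depend on the diameter of $A$.*

*Proof.* Again we may take $w$ large. Let $F_j$ be the frozen set of stay $j$ and $F$ that of the recovery, so that $F_j\subset F$. Put $\theta=e^{-w/T_{\max}}$, where $T_{\max}$ is the largest of $T_2$ and the preparation temperatures. Then $h(3\theta)\le K\eta$.

A site of $F$ is updated during the excursion with probability at most $t_2e^{-(b+w)/T_2}\le\theta$. Hence $X_k$ and $X_k'$ differ at such a site with probability at most $2\theta$.

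Let $\mathcal G$ consist of $J$ and of the positions and values of the barriers larger than $b_*+w$. It determines every $F_j$. We claim that

$$I(B;X_0,\dots,X_{k-1},X_k|\mathcal G)\le KN\eta,\qquad I(B;X_0,\dots,X_{k-1},X_k'|\mathcal G)\le KN\eta . \tag{13}$$

The configuration $X_0$ is independent of $B$. For $j\ge1$, reveal $X_j$ first on $F_j$ and then elsewhere. Given $X_{j-1}$, the first part has entropy at most $Nh(\theta)$. The information in the second part is at most $KN\eta$, by Lemma 1 and by (7) with the Gibbs measure conditioned on the spins of $F_j$ as reference. Summing over $j$ gives the first bound in (13).

For the second bound, let $\nu$ and $\nu'$ be the laws of $X_k$ and $X'_k$ given $J,B,X_0,\dots,X_{k-1}$. Applying (6) to $F$ and to $F_k$,

$$\begin{aligned}\mathcal R_{F_k}(\nu')&=\mathcal R_F(\nu')+\mathrm{KL}_F(\nu')-\mathrm{KL}_{F_k}(\nu')\\&\le\mathcal R_F(\nu')+\mathrm{KL}_F(\nu)-\mathrm{KL}_{F_k}(\nu)+KN\eta\\&\le\mathcal R_F(\nu')+\mathcal R_{F_k}(\nu)+KN\eta .\end{aligned}$$

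Lemma 1, applied to the recovery and to stay $k$, bounds the mean of this by $KN\eta$. At each site of $F_k$, the configuration $X_k'$ differs from $X_{k-1}$ with probability at most $3\theta$. The previous argument therefore applies with $X_k'$ in place of $X_k$, which proves (13). Replicas are independent given $(J,B)$, so their joint information about $B$ is at most the sum of the individual ones.

Now average $\Phi_x$ over an independent copy of the barriers in $A+x$, drawn conditionally on $\mathcal G$. By (11), (13) and Pinsker's inequality, this changes both averages in (12) by at most $K\sqrt\eta$. We may thus assume that $\Phi_x$ depends on $B$ only through $\mathcal G$.

Given $\mathcal G$, the sites belong to $F$ independently, each with probability at least $g$. On $\{A+x\subset F\}$, the two values of $\Phi_x$ differ with probability at most $K\theta$. Lemma 2 with $\gamma=g^n$ gives the first inequality in (12).

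Finally, let $\nu,\nu'$ be conditioned on $(J,B)$ only, and write each relative entropy as $\mathrm{KL}_F+\mathcal R_F$. The first terms agree up to $KN\eta$ by (6). The second terms have means at most $KN\eta$, by Lemma 1 and $\mathcal R_F(\nu)\le\mathcal R_{F_k}(\nu)$. ∎

For the barriers (2), choose $w=b^{(1+\alpha)(D-1)/D}$, which is $o(b)$. Suppose that $b_*/b$ stays above a constant larger than one. Then $\eta=O(b^{-(1+\alpha)/D})$ and $g\ge cb^{-\alpha}$, so

$$\Big|\overline{\Phi_x(X_k')}-\overline{\Phi_x(X_k)}\Big|=O\Big((\ln t_3)^{-[1-(nD-1)\alpha]/2D}\Big). \tag{14}$$

This tends to zero whenever $\alpha<1/(nD-1)$, for every $\varepsilon>0$. We draw three consequences.

**The temperature cycle.** Take any $T_2<T_1$ and $t_2=t_w$, as in Ref. [9]. Regard the first step as two stays of duration $t_w/2$, and set $t_3=t_w^{T_2/T_1}$. As $t_w\to\infty$,

$$C(t_w/2,\,2t_w+t_3)-C(t_w/2,\,t_w)\to0 .$$

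If $\alpha<1/(2D-1)$, we also have

$$\sup_r\,|C_4(r,2t_w+t_3)-C_4(r,t_w)|\to0 .$$

The second limit is uniform in $r$, so it includes distances of the order of the coherence length, however that length grows. Theorem 1 with $t_2=0$ shows that an isothermal system of age $t_w+t_3$ has the same correlations. To this accuracy the cold step can be deleted from the history. The transient $t_3$ is a vanishing fraction of $t_2$.

The spins that stayed frozen make up a vanishing fraction of the system. The restored correlations are carried by spins that were free to move during the entire cycle.

**Nested cycles.** Cool through $T^{(1)}>\dots>T^{(k)}$, staying for a time $t^{a_j}$ at step $j$, with $1\le a_j\le a$. Reheat with stays of duration $t^{a'}$, where $a'<1$ and $a'T^{(j)}>aT^{(j+1)}$. Such $a>1>a'$ exist for any list of temperatures. For step $j<k$, treat everything that happens below $T^{(j)}$ as the excursion. Then (14) applies as $t\to\infty$. Each step on the way up reproduces the state left at that temperature on the way down, including the effect of any longer stops.

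**The susceptibility.** Let $B_x=\Lambda u_x$, where $u_x$ has an atom at zero and a bounded, positive density on $(0,\infty)$. Take all depths proportional to $\Lambda$, with $b<b_*$, and let $w=\Lambda^{1-1/D}$. Then $g$ is of order one and $\eta=O(\Lambda^{-1/D})$, so every $n$ is allowed. Since all rates are at most one, the naive susceptibility $[1-C(t,t+t_0)]/T$ at fixed $t_0$ is a uniform limit of $n$-site observables. It too is restored as $\Lambda\to\infty$.

### C. Rejuvenation and chaos

From now on the barriers obey (2). The system ages for a time $t_w$ at $T_1$ and is then shifted to $T_2\ne T_1$. Write $\mu_i=\mu_{T_i}$. Let $\sigma$ be the configuration at the shift, $\nu$ its law given $(J,B)$, and $\sigma'$ the configuration a time $t$ later. The argument of $\Delta(t)$ is now counted from the shift. A direct quench is included as the case $T_1=\infty$, with $\sigma$ uniform.

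Let $b=T_2\ln t$ and choose $w$ as above. The frozen set $F$ has density

$$\rho_t=\rho(b+w)\sim\varepsilon(T_2\ln t)^{-\alpha}.$$

We have $\eta(b)=o(\rho_t)$, and $\theta=e^{-w/T_2}$ is smaller than any power of $\rho_t$. Lemma 1 and (5) give, for every initial law,

$$\Delta(t)\le(\kappa+o(1))\,\rho_t . \tag{15}$$

We send $L\to\infty$ first and then $t_w\to\infty$. Where necessary, we pass to a diagonal subsequence along which the quantities below converge, for integer $t$ and countably many values of the other parameters. These limits are understood in what follows. The *amplitudes of rejuvenation* are

$$R_-=\liminf_{t\to\infty}\frac{\Delta(t)}{\rho_t},\qquad R_+=\limsup_{t\to\infty}\frac{\Delta(t)}{\rho_t}.$$

By (15), the largest possible signal is of order $\rho_t$, even for a direct quench.

The same bound at $T_1$ shows that $\Delta_w=N^{-1}\mathbb E\,\mathrm{KL}(\nu\|\mu_1)$ tends to zero. By (7), $I(B;\sigma|J)\le N\Delta_w$. The chain rule and Pinsker's inequality also yield *local equilibrium*. Given $(J,\sigma_W)$, the joint law of the barriers and spins in a cube approaches the product of the barrier distribution and $\mu_1(\cdot|\sigma_W)$. The mean error in total variation is $O(\sqrt{\ell^D\Delta_w})$.

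We next define three equilibrium overlaps. An *$(\ell,\delta)$-trial state* is a law $\pi$ for a configuration $\tau$, allowed to depend on $(J,\sigma_W)$, such that $\mathbb E\,\mathrm{KL}(\pi\|\mu_2)\le\delta N$. As $\delta\to0$, these are the states at $T_2$ that have no extensive cost in free energy. Let $m_x$ be the mean of $\sigma_x$ under $\mu_1(\cdot|\sigma_W)$, and $\hat m_x$ the mean of $\tau_x$ under $\mu_2(\cdot|\tau_W)$. Set

$$q_1=\lim_{\ell\to\infty}\overline{m_x^2},\qquad q_2=\limsup_{\ell\to\infty}\lim_{\delta\to0}\sup_\pi\overline{\hat m_x^2},\qquad q_{12}=\lim_{\ell\to\infty}\lim_{\delta\to0}\sup_\pi\overline{m_x\tau_x}. \tag{16}$$

Thus $q_1$ is the EA order parameter of the aged state, and $q_2$ is the largest EA order parameter at $T_2$. The number $q_{12}$ is the largest overlap between the aged state and an equilibrium state at $T_2$.

By local equilibrium, $m_x$ may be replaced by $\mathbb E[\sigma_x|J,\sigma_W]$. Hence $\overline{m_x^2}$ decreases with $\ell$, and $\overline{m_x\tau_x}=\overline{\sigma_x\tau_x}$. The last supremum in (16) therefore decreases as $\ell$ grows or $\delta$ shrinks. The local equilibrium argument applied to $\pi$ gives

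$$\overline{m_x\tau_x}=\overline{m_x\hat m_x}+O\big(\sqrt{\delta\ell^D}\big). \tag{17}$$

In particular $0\le q_{12}\le\sqrt{q_1q_2}$.

By *temperature chaos* we mean that an infinitesimal coupling between replicas at the two temperatures produces no overlap:

$$\lim_{\lambda\downarrow0}\limsup_{L\to\infty}\frac1{\lambda N}\,\mathbb E\ln(\mu_1\otimes\mu_2)\big(e^{\lambda\sum_x\sigma_x\tau_x}\big)=0 . \tag{18}$$

By the entropy inequality, (18) implies $q_{12}=0$.

**Theorem 2 (rejuvenation).**

*(a) For all $T_1\ne T_2$, including $T_1=\infty$, we have $\Delta(t)\ge c\rho_t^2$ for large $t$.*

*(b) With $y_+=\max(y,0)$,*

$$\tfrac12(q_1-q_{12})_+^2\;\le\;R_-\;\le\;R_+\;\le\;\cosh^2(2D/T_2)\,(q_1+q_2-2q_{12}). \tag{19}$$

*Proof of (a).* Apply Lemma 2 with $\mathcal G=J$, $A$ a bond, $\gamma=\rho_t^2$, $X=\sigma$ and $X'=\sigma'$. Summing over the $D$ directions, the mean energies per spin of $\sigma$ and $\sigma'$ differ by at most

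$$K\big(\sqrt{\Delta(t)}+\sqrt{\Delta_w}\big)/\rho_t+K\theta .$$

It remains to bound this difference from below.

Let $\psi(\beta)=N^{-1}\mathbb E\ln Z$, so that $\psi''=N^{-1}\mathbb E\,\mathrm{Var}\,H$. Given the odd sublattice, the even spins are independent. An even site with local field $y$ contributes $y^2/\cosh^2(\beta y)$ to the conditional variance. With probability at least $e^{-2D\kappa}$, all its neighbors are aligned with their couplings to it. Hence $\psi''\ge c$ on bounded intervals of $\beta$, uniformly in $L$.

By the entropy inequality, a law of mean relative entropy $N\Delta$ with respect to the Gibbs measure at $\beta$ satisfies

$$\psi'(\beta-\lambda)-\Delta/\lambda\le-\mathbb EH/N\le\psi'(\beta+\lambda)+\Delta/\lambda .$$

Take $\lambda=|1/T_1-1/T_2|/3$. The two energies then differ by at least $c\lambda-(\Delta(t)+\Delta_w)/\lambda$. Since $\Delta_w\to0$ and (15) holds, (a) follows.

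*Proof of the lower bound in (b).* Put $\delta=\Delta(t)+(D\ln2)/\ell$. The entropy of $\sigma_W$ is at most $|W|\ln2$, so

$$I(B;\sigma_W,\sigma'|J)\le\delta N .$$

For the same reason, the law of $\sigma'$ given $(J,\sigma_W)$ is an $(\ell,\delta)$-trial state. Apply Lemma 2 with $n=1$, $f_x=m_x\sigma_x$ and $f'_x=m_x\sigma'_x$. Local equilibrium gives $\overline{m_x\sigma_x}=\overline{m_x^2}\ge q_1$, and therefore

$$q_1-\overline{m_x\sigma'_x}\le\sqrt{2\delta/\rho_t}+2\theta .$$

Let $\ell\to\infty$ and then $t\to\infty$. Since $\delta\to0$, the upper limit of $\overline{m_x\sigma'_x}$ is at most $q_{12}$. This proves the bound.

*Proof of the upper bound in (b).* Fix $\ell$ and a trial state $\pi$, and let $F'=F\setminus W$. By Lemma 1, (5) and (6),

$$N\Delta(t)\le\mathbb E\,\mathrm{KL}(\nu_{F'}\|\mu_{2,F'})+\kappa DN\rho_t/\ell+KN\eta(b).$$

Draw $\tau$ from $\pi$ and form the configuration $(\tau_W,\sigma_{F'})$ on $W\cup F'$. Its relative entropy with respect to the marginal of $\mu_2$ bounds that of $\sigma_{F'}$. By convexity, it can only increase on average when we condition on $\sigma_W$. The chain rule then gives

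$$\begin{aligned}\mathbb E\,\mathrm{KL}(\nu_{F'}\|\mu_{2,F'})&\le\delta N+\mathbb E\ln\frac{\nu(\sigma_{F'}|\sigma_W)}{\mu_2(\sigma_{F'}|\tau_W)}\\&\le\delta N+N\Delta_w+\sum_{\text{cubes }Q}\mathbb E\ln\frac{\mu_1(\sigma_{F\cap Q}|\sigma_W)}{\mu_2(\sigma_{F\cap Q}|\tau_W)} .\end{aligned}$$

The logarithms in the sum are bounded at fixed $\ell$, and $\pi$ depends only on $(J,\sigma_W)$. By local equilibrium, each term becomes the mean relative entropy between the two conditional Gibbs laws on $F\cap Q$. This relative entropy is at most $\kappa|F\cap Q|$. If $F\cap Q=\{x\}$, it is at most the chi-square divergence

$$\frac{(m_x-\hat m_x)^2}{1-\hat m_x^2}\le\cosh^2(2D/T_2)\,(m_x-\hat m_x)^2 .$$

On average, at most $N\rho_t^2\ell^D$ frozen sites share their cube with another frozen site. Hence

$$\frac{\Delta(t)}{\rho_t}\le\cosh^2(2D/T_2)\,\overline{(m_x-\hat m_x)^2}+\kappa\Big(\frac D\ell+\rho_t\ell^D\Big)+\frac{\delta+K\eta(b)}{\rho_t}.$$

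Choose $\pi$ to approach the last supremum in (16), expand the square, and use (17). Letting $\delta\to0$, then $t\to\infty$, then $\ell\to\infty$ completes the proof. ∎

Define the effective age $t^{\rm eff}$ as the age of a directly quenched system with the same $\Delta$. Part (a) and (15) give $\ln t^{\rm eff}\le K(\ln t)^2$ in the limit $t_w\to\infty$. Thus $t^{\rm eff}/t_w\to0$, which is the criterion for rejuvenation used in Ref. [9]. If $R_->0$, the bound improves to $\ln t^{\rm eff}\le K\ln t$.

Part (a) also shows that the second estimate in (12) is sharp enough to resolve aging. In the cycle with $t_2=t_w$ and $\alpha<1/(2D-1)$, we have $\eta=o(\Delta_{\rm before})$, so

$$\Delta_{\rm after}/\Delta_{\rm before}\to1 .$$

Part (b) identifies the role of chaos. Suppose that the order parameter is positive and continuous, in the sense that $q_2\to q_1>0$ as $T_2\to T_1$. Then (19) and $q_{12}\le\sqrt{q_1q_2}$ imply

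$$R_+\to0\quad\Longleftrightarrow\quad q_{12}\to q_1 .$$

Rejuvenation of order $\rho_t$ therefore survives arbitrarily small steps exactly when the equilibrium state changes discontinuously. Under (18), $R_-\ge q_1^2/2$ for every step, with no continuity assumption.

Chaos does not harm memory. Apply (15) at $T_1$, and again at $T_2$ conditionally on the past. For large $t'\le t_w$ and large $t$, the pair $\sigma(t'),\sigma(t_w+t)$ then has relative entropy $o(N)$ with respect to $\mu_1\otimes\mu_2$. Under (18), the entropy inequality gives $C(t',t_w+t)\to0$. The cold step thus erases the two-time correlation completely, and by Theorem 1 the recovery brings it back to its former value.

#### 1. The diluted ferromagnet

For the ferromagnet we can evaluate both sides of the alternative. Let $P(p)$ be the density of the infinite cluster in site percolation, with threshold $p_c$. Let $m_x^+(T)$ be the local magnetization of the infinite-volume plus state.

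**Theorem 3.** *Let $p>p_c$.*

*(a) For every $T_1$ outside a countable set,*

$$R_+\le\cosh^2(2D/T_2)\;\mathbb E\big[m_0^+(T_2)-m_0^+(T_1)\big]^2 ,$$

*and the right side tends to zero as $T_2\to T_1$.*

*(b) If $p_2=p\tanh^D(1/T_2)>p_c$, then for every $T_1\le\infty$,*

$$R_-\ge\tfrac12\Big[2P(p_2)-P(p)-P(p)\tanh(2D/T_1)\Big]_+^2 .$$

Since $P$ is continuous above $p_c$ [20], the last bound is positive for any $T_1$ once $T_2$ is low enough.

*Proof of (a).* Exclude the countably many temperatures at which the limiting pressure is not differentiable or the monotone function $\mathbb E\,m_0^+$ is discontinuous. By local equilibrium, any local limit of $(J,\sigma)$ is translation invariant and, given $J$, is a Gibbs state $\langle\cdot\rangle$. By the energy estimate in the proof of Theorem 2(a), its mean energy equals that of the plus state.

We follow Lebowitz [21] to show that the two states agree on even observables. For products of spins $\sigma_A,\sigma_{A'}$, his inequality reads

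$$\langle\sigma_A\rangle^+-\langle\sigma_A\rangle\ge\big|\langle\sigma_{A'}\rangle^+\langle\sigma_A\sigma_{A'}\rangle-\langle\sigma_{A'}\rangle\langle\sigma_A\sigma_{A'}\rangle^+\big| .$$

The left side is nonnegative, so equality of the energies forces agreement on every occupied bond. Taking $A'$ to be such a bond, for which $\langle\sigma_{A'}\rangle^+>0$, extends the agreement inductively to all sets that meet each occupied cluster evenly. Any other even set meets a finite cluster, or a vacant site, an odd number of times, because the infinite cluster is unique. Both expectations then vanish.

Monotonicity in the boundary condition gives $q_i\le\mathbb E\,m_0^+(T_i)^2$ for $i=1,2$. To bound $q_{12}$, partition the lattice into blocks of side $\ell'\gg\ell$. Let $v_x\ge m_x^+(T_2)$ be the magnetization at $T_2$ when the outer layer of the block is fixed to $+1$. In each block, fix the outer layer of $\tau$ to the sign of $\sum_xv_xm_x$, and sample the interior from the Gibbs measure at $T_2$. This is a trial state with $\delta=2D\kappa/\ell'$.

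Its overlap in one block is $\mathbb E|\sum_xv_xm_x|$. This is an even local observable, so it can be evaluated in the plus state at $T_1$. There it is at least $\sum_x\mathbb E[v_x\,m_x^+(T_1)]$. Hence

$$q_{12}\ge\mathbb E\big[m_0^+(T_1)\,m_0^+(T_2)\big],$$

and (19) gives the stated bound. By Griffiths' inequality, $m_0^+(T_2)-m_0^+(T_1)$ has a fixed sign and absolute value at most one. The limit follows from the continuity of $\mathbb E\,m_0^+$ at $T_1$.

*Proof of (b).* Fix a large $u$ and choose $\ell$ with $u\le\rho_t\ell^D<2^Du$. Let $U$ be the set of sites whose occupied cluster, within their own cube, has at least $\ell^{D/2}$ sites. The mean density of $U$ is at most $P(p)+o(1)$ as $t\to\infty$. For a cube $Q$, let $s_Q$ be the sign of $\sum_{x\in U\cap Q}\sigma'_x$. Put $a_x=s_Q$ for $x\in U\cap Q$, and $a_x=0$ outside $U$.

Consider first the hot configuration. By local equilibrium, the spins of one sublattice are conditionally independent given the other, with means at most $\tanh(2D/T_1)$ in absolute value. Their fluctuations contribute $O(\ell^{D/2})$ per cube. Therefore

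$$\overline{a_x\sigma_x}\le P(p)\tanh(2D/T_1)+o(1). \tag{20}$$

For the cold configuration, open each satisfied occupied bond of $\sigma'$ independently with probability $1-e^{-2/T_2}$. Adding these bonds does not change the relative entropy. In equilibrium they form the random-cluster model, which dominates independent percolation of parameter $\tanh(1/T_2)$ on the occupied bonds [20]. Call a site active if it is occupied and the independent percolation variables of its $D$ forward bonds are open. Sites are active independently with probability $p_2$, and neighboring active sites are joined by an open bond.

Fix $\zeta>0$. Call a cube deficient if it contains no open cluster of at least $(P(p_2)-\zeta)\ell^D$ sites. In supercritical site percolation, the density of the largest cluster in a cube tends in probability to $P(p_2)$ [22]. In equilibrium, averaged over $J$, the deficient cubes are thus dominated by independent events of probability $z_\ell\to0$. By the entropy inequality, their mean fraction in the actual system is at most

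$$\big(\Delta(t)\,\ell^D+z_\ell e^\lambda\big)/\lambda\qquad\text{for every }\lambda>0 .$$

Since $\Delta(t)\ell^D$ is bounded by (15), this fraction tends to zero. In every other cube, the large open cluster lies in $U$ and its spins are equal. As $\zeta$ is arbitrary,

$$\overline{a_x\sigma'_x}\ge2P(p_2)-P(p)-o(1). \tag{21}$$

Apply Lemma 2 with $X=(\sigma,\{s_Q\})$ and $X'=\sigma'$. The signs $s_Q$ have total entropy at most $N\ell^{-D}\ln2$, so

$$\overline{a_x\sigma'_x}-\overline{a_x\sigma_x}\le\sqrt{2\Delta(t)/\rho_t}+\sqrt{(2\ln2)/u}+2\theta .$$

Insert (20) and (21), and let $t\to\infty$ and then $u\to\infty$. ∎

Part (b) includes the direct quench. At low temperature, a large drop therefore produces a finite fraction of the direct-quench signal in a model without frustration. By part (a), that fraction vanishes with the size of the step.

## IV. Conclusions

For the two Hamiltonians simulated in Ref. [9], with an arbitrarily small fraction of slow spins, we have established the following.

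1. Memory holds in every dimension $D\ge2$ and at all temperatures. Two-time correlations, replica correlations at every distance and the excess free energy are restored after a time $t_2^{T_2/T_1}$. The last two require $\alpha<1/(2D-1)$. Nested cycles are also remembered.
2. Every temperature shift restarts aging, with an effective age that remains bounded as $t_w\to\infty$.
3. The amplitude of rejuvenation is controlled from both sides by equilibrium overlaps, Eq. (19). In an ordered phase with chaos, it stays finite for arbitrarily small steps.
4. The diluted ferromagnet has a positive amplitude for sufficiently large drops, in agreement with Ref. [9]. Its amplitude vanishes for small steps. Small steps thus distinguish it from a chaotic spin glass, in line with Refs. [10,11].

These results have limits. *First,* they require $\varepsilon>0$ and broad barriers. The dynamics with equal rates used in Refs. [9–11] remains open, and we do not claim that its memory is stored in the same way. *Second,* rejuvenation is measured here by the excess free energy, whereas experiments measure a magnetic response. *Third,* we prove neither order nor chaos in the EA model. Theorems 1 and 2 need neither, but the statements that invoke Eq. (18) are conditional on it. *Fourth,* the error bounds decay only as powers of $\ln t$, so they are not quantitative at the times reached in simulations.
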